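\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Est}{\mathrm{Est}}
\renewcommand{\Pr}[1]{\mathbf{Pr}\left[#1\right]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Counting Hypergraph Colourings by Deleting One Edge at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short and self-contained proof that the number of proper $q$-colourings of $k$-uniform
  hypergraphs with maximum degree $\Delta$ has a fully polynomial-time approximation scheme (FPTAS)
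  if $q^{k-1}\ge 4\e k^2\Delta^2$. This range contains that of Guo, Liao, Lu, and Zhang (2019), and
  is the one given by the counting local lemma of Liu, Wang, Yin, Zhang, and Zhou (2026). The
  algorithm is a three-term recursion cut off at logarithmic depth, and its error is bounded by a
  single induction. The proof needs no coupling, no linear program, and no sum over trees. We also
  deduce the sampling theorem of Guo et al.
\end{abstract}

\maketitle

\section{Introduction}

A colouring of a hypergraph is proper if it leaves no edge monochromatic. Erd\H{o}s and Lov\'asz
\cite{EL75} devised the local lemma to show that such colourings exist. For a $k$-uniform hypergraph
with maximum degree $\Delta$, the lemma provides a proper $q$-colouring once $q^{k-1}\ge \e k\Delta$,
and the algorithm of Moser and Tardos \cite{MT10} finds one efficiently.

Counting the colourings is harder. Glauber dynamics succeeds when $q$ is of order $\Delta$
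\cite{BDK08}, but for much smaller $q$ its state space can be disconnected \cite{FM11}. Guo, Liao,
Lu, and Zhang \cite{GLLZ19} gave the first FPTAS for general $k$-uniform hypergraphs in this regime,
assuming $k\ge28$ and $q>357\Delta^{14/(k-14)}$. Following Moitra \cite{Moi19}, they encode a
coupling in a linear program. The exponent was then lowered by refined linear programs
\cite{JPV21,WY24} and by derandomised samplers \cite{HWY23,FGWWY23}. Recently Liu, Wang, Yin, Zhang,
and Zhou \cite{LWYZZ26} proved a counting local lemma for arbitrary constraints, which for
colourings requires only $q^{k-1}\ge4\e k^2\Delta^2$. The square is essentially optimal: for even
$q,k\ge 4$, approximation is NP-hard when $\Delta\gtrsim q^{k/2}$ \cite{GGW23}.

Our contribution is a simpler proof of the following theorem. Its first part follows from
\cite{LWYZZ26}, and its second part is the main theorem of \cite{GLLZ19}.

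\begin{theorem}\label{thm:main}
  Let $k\ge2$, $\Delta\ge1$, and $q$ be positive integers with $q^{k-1}\ge4\e k^2\Delta^2$. Then the
  number of proper $q$-colourings of $k$-uniform hypergraphs with maximum degree $\Delta$ has an
  FPTAS. In particular, this holds if $\Delta\ge2$, $k\ge28$, and $q>357\Delta^{14/(k-14)}$.
\end{theorem}

The closest earlier proof, and the simplest one we know of, is that of Liu et al.\ \cite{LWYZZ26}.
They estimate the probability that one edge is monochromatic given that certain others are not. To do
so, they assign to each term of an inclusion--exclusion formula a canonical \emph{$2$-tree}, a set of
disjoint edges linked at distance two \cite{Alo91}, and they characterise the terms assigned to each
tree. This expresses the probability as a signed sum over all $2$-trees, in which every summand
contains a long product of further unknown quantities. They then bound the number of trees, the tail
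of the sum, and the sensitivity of the products, and run the recursion under a budget on tree sizes.
The extensions in \cite{Ach26,JMP26} rest on the same expansion.

We use only the identity behind the usual proof of the local lemma, which removes one edge from the
conditioning. We apply it to a slightly larger family of events, chosen to be closed under this step.
Each unknown probability is then a rational function of at most three others. We give it a
\emph{weight}, which is the upper bound that the local lemma supplies for it. The main observation is
that the error, measured against this weight, contracts at every step. So it suffices to stop at a
fixed depth, as in the correlation decay method \cite{Wei06,BG08}.

The idea of treating edges at distance one and at distance two differently comes from
\cite{LWYZZ26}, and unrolling our recursion would give an expansion of their kind. What is new is the
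one-edge form of the recursion together with the weight, which make the expansion and all estimates
on it unnecessary. The price is a larger exponent in the running time (see
Section~\ref{sec:conclusion}).

Our counting algorithm also handles list colourings. Combined with the state compression idea of
Feng, He, and Yin \cite{FHY21}, this recovers the second theorem of \cite{GLLZ19}.

\begin{theorem}\label{thm:main2}
  Fix integers $k\ge2$, $\Delta\ge1$, and $q\ge9(8\e k^2\Delta^2)^{2/(k-1)}$. Given an $n$-vertex
  $k$-uniform hypergraph with maximum degree $\Delta$ and $0<\eps<1$, one can sample in time
  $\poly(n,1/\eps)$ from a distribution within total variation distance $\eps$ of the uniform
  distribution on proper $q$-colourings. In particular, this holds if $\Delta\ge2$, $k\ge28$, and
  $q>931\Delta^{16/(k-16/3)}$.
\end{theorem}

Samplers for a wider range are known \cite{LWYZZ26,Ach26,JMP26}. We include this one because it
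follows quickly.

Section~\ref{sec:prelim} fixes notation and proves the form of the local lemma that we need. The
recursion is derived in Section~\ref{sec:recursion} and analysed in Section~\ref{sec:marginal}.
Sections~\ref{sec:count} and~\ref{sec:sampling} treat counting and sampling,
Section~\ref{sec:parameters} checks the numerical ranges, and Section~\ref{sec:conclusion} comments
on general constraints. No outside result is used in the proofs.

\section{Preliminary}\label{sec:prelim}

Let $H=(V,\cE)$ be a $k$-uniform hypergraph with maximum degree $\Delta$, $n$ vertices, and $m\ge1$
edges $e_1,\dots,e_m$. Note that $m\le n\Delta$. An FPTAS for a quantity $Z$ is a deterministic
algorithm that, given $0<\eps<1$, finds $\widehat Z$ with $\e^{-\eps}Z\le\widehat Z\le\e^{\eps}Z$ in
time $\poly(n,1/\eps)$. As in \cite{GLLZ19}, the polynomial may depend on $k$ and $\Delta$.

Two edges \emph{meet} if they share a vertex, and a \emph{matching} is a set of pairwise disjoint
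edges. Distances between edges are always taken in the line graph of $H$. An edge meets at most
$k\Delta$ edges, counting itself. So at most $d:=(k\Delta)^2$ edges lie within distance two of it,
again counting itself. Set
\[
  x:=\frac1{4d},\qquad \lambda:=\frac1{1-4x}=1+\frac1{d-1},\qquad p:=\frac x\e .
\]
Since $\lambda^{d-1}\le\e$, we have
\begin{equation}\label{eq:constants}
  p\lambda^{d-1}\le x .
\end{equation}

For the sake of the sampler, we let each vertex $v$ have a nonempty list $Q_v\subseteq[q]$ of
permitted colours. For Theorem~\ref{thm:main} all lists are $[q]$. Write $\Pr{\cdot}$ for the
distribution in which the vertices take independent uniform colours from their lists, and $B_e$ for
the event that $e$ is monochromatic. Until the end of Section~\ref{sec:count} we assume that
\begin{equation}\label{eq:condition}
  \Pr{B_e}\le p=\frac1{4\e k^2\Delta^2}\qquad\text{for every }e\in\cE .
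\end{equation}

\subsection{Lov\'asz Local Lemma}

For $S\subseteq\cE$, let $\mu_S$ be $\Pr{\cdot}$ conditioned on no edge of $S$ being monochromatic.
For $e\in S$, write $S-e$ for $S\setminus\{e\}$. If $\mu_{S-e}$ is well defined and
$\mu_{S-e}(B_e)<1$, then $\mu_S$ is well defined, and every event $A$ satisfies
\begin{equation}\label{eq:delete}
  \mu_S(A)=\frac{\mu_{S-e}(A\setminus B_e)}{1-\mu_{S-e}(B_e)}
  =\frac{\mu_{S-e}(A)-\mu_{S-e}(A\cap B_e)}{1-\mu_{S-e}(B_e)} .
\end{equation}
The next lemma is the local lemma in the form given by Haeupler, Saha, and Srinivasan \cite{HSS11}.
We include the standard proof.

\begin{lemma}\label{lem:LLL}
  For every $S\subseteq\cE$, the distribution $\mu_S$ is well defined. If an event $A$ is determined
  by the colours on $U\subseteq V$, and at most $t$ edges of $S$ intersect $U$, then
  $\mu_S(A)\le\lambda^t\,\Pr{A}$.
\end{lemma}

\begin{proof}
  We use induction on $\abs S$, the case $S=\varnothing$ being trivial. For every $e\in S$, the
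  induction hypothesis and \eqref{eq:constants} give $\mu_{S-e}(B_e)\le p\lambda^{d-1}\le x$, so
  $\mu_S$ is well defined. If no edge of $S$ intersects $U$, then $\mu_S(A)=\Pr{A}$ by independence.
  Otherwise apply \eqref{eq:delete} with an edge $e\in S$ that does, to get
  $\mu_S(A)\le\lambda^{t-1}\Pr{A}/(1-x)\le\lambda^t\,\Pr{A}$.
\end{proof}

\section{The recursion}\label{sec:recursion}

We want to compute probabilities of the form $\mu_S(B_e)$ by applying \eqref{eq:delete} repeatedly.
The second form of \eqref{eq:delete} branches, and this is affordable only if $A\cap B_e$ is much
less likely than $A$. That can fail when $e$ overlaps an edge that $A$ already requires to be
monochromatic. For such edges we use the first form, which has a single numerator. This leads to the
following family of probabilities.

\begin{definition}\label{def:state}
  A \emph{state} is a triple $s=(M,N,S)$ of subsets of $\cE$ such that $M$ is a matching and every
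  edge of $N$ meets an edge of $M$. Let $A_s$ be the event that all edges of $M$, and no edges of $N$,
  are monochromatic. An edge of $S$ is \emph{active} if it is within distance two of an edge of $M$.
  The \emph{value} and the \emph{weight} of $s$ are
  \[
    f(s):=\mu_S(A_s)\qquad\text{and}\qquad w(s):=p^{\abs M}\lambda^{t},
  \]
  where $t$ is the number of active edges.
\end{definition}

\begin{lemma}\label{lem:weight}
  Every state satisfies $0\le f(s)\le w(s)$. If $s$ has no active edge, then $f(s)=\Pr{A_s}$.
\end{lemma}

\begin{proof}
  The event $A_s$ is determined by the colours on the edges of $M\cup N$, and any edge of $S$ that
  meets one of these is active. Also $\Pr{A_s}\le p^{\abs M}$, because $M$ is a matching. The first
  claim now follows from Lemma~\ref{lem:LLL}, and the second from independence.
\end{proof}

In particular, if $e\notin S$, then the state $s=(\{e\},\varnothing,S)$ has at most $d-1$ active
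edges. By \eqref{eq:constants},
\begin{equation}\label{eq:root}
  \mu_S(B_e)=f(s)\le w(s)\le x .
\end{equation}

Suppose that $s=(M,N,S)$ has an active edge, and let $e$ be the first one. The \emph{children} of $s$
are $s_0:=(\{e\},\varnothing,S-e)$ and
\[
  \begin{array}{lll}
    s_1:=(M,\,N\cup\{e\},\,S-e) & & \text{if $e$ meets an edge of $M$;}\\[3pt]
    s_1:=(M,\,N,\,S-e), & s_2:=(M\cup\{e\},\,N,\,S-e)\quad & \text{otherwise.}
  \end{array}
\]
All of them are states. In the first case there is no $s_2$, and every term involving $s_2$ below is
read as zero.

\begin{lemma}\label{lem:step}
  If $s$ has an active edge, then
  \[
    f(s)=\frac{f(s_1)-f(s_2)}{1-f(s_0)} .
  \]
  Moreover, $w(s_0)\le x$, $\;w(s_1)=(1-4x)\,w(s)$, and $w(s_2)\le x\,w(s)$.
\end{lemma}

\begin{proof}
  The identity is \eqref{eq:delete} for $A=A_s$, in its first form if $e$ meets an edge of $M$ and in
  its second form otherwise. The bound on $w(s_0)$ is \eqref{eq:root}. The state $s_1$ has the same
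  matching as $s$ and one active edge fewer, so $w(s_1)=w(s)/\lambda$. Compared with $s_1$, the state
  $s_2$ has one more edge in its matching and at most $d-1$ more active edges. Hence
  $w(s_2)\le p\lambda^{d-1}w(s_1)\le x\,w(s)$.
\end{proof}

\section{Computing the marginals}\label{sec:marginal}

Algorithm~\ref{alg:est} follows Lemma~\ref{lem:step} to depth $L$. It caps the estimate of $f(s_0)$
at $x$, which is an upper bound on the true value.

\begin{algorithm}[htbp]
  \caption{$\Est(s,L)$, for a state $s$ and an integer $L\ge0$}\label{alg:est}
  \begin{algorithmic}[1]
    \State \textbf{if} $L=0$ \textbf{then return} $0$;
    \State \textbf{if} $s$ has no active edge \textbf{then return} $\Pr{A_s}$;\label{line:leaf}
    \State $\widehat g\gets\Est(s_1,L-1)-\Est(s_2,L-1)$;
    \State $\widehat r\gets\min\{x,\,\Est(s_0,L-1)\}$;
    \State \textbf{return} $\widehat g/(1-\widehat r)$.
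  \end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:marginal}
  For every state $s$ and every $L\ge0$,
  \[
    \abs{\Est(s,L)-f(s)}\le(1-x)^L\,w(s).
  \]
\end{theorem}

\begin{proof}
  We use induction on $L$. If $L=0$ or $s$ has no active edge, the claim follows from
  Lemma~\ref{lem:weight}. Otherwise put $g=f(s_1)-f(s_2)$, $r=f(s_0)$, and $\eta=(1-x)^{L-1}$. The
  induction hypothesis and the weights in Lemma~\ref{lem:step} give
  \[
    \abs{\widehat g-g}\le(1-3x)\,\eta\,w(s)\qquad\text{and}\qquad\abs{\widehat r-r}\le x\eta,
  \]
  where the cap does not increase the second error because $r\le x$. Now use $g=(1-r)f(s)$,
  $0\le f(s)\le w(s)$, and $\widehat r\le x$:
  \[
    \abs{\frac{\widehat g}{1-\widehat r}-f(s)}
    =\frac{\abs{(\widehat g-g)+(\widehat r-r)f(s)}}{1-\widehat r}
    \le\frac{1-2x}{1-x}\,\eta\,w(s)\le(1-x)\,\eta\,w(s).\qedhere
  \]
\end{proof}

\section{Approximate counting}\label{sec:count}

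It remains to add the edges one by one, a standard reduction that is also used in
\cite{FGWWY23,WY24,LWYZZ26}.

\begin{theorem}\label{thm:FPTAS}
  Assume \eqref{eq:condition}, and let $Z$ be the number of proper colourings from the lists. Then
  $Z>0$, and $Z$ can be approximated deterministically within a factor $\e^{\pm\eps}$ in time
  $(m/\eps)^{O(k^2\Delta^2)}\,\poly(n,m,q)$.
\end{theorem}

\begin{proof}
  Let $s^{(i)}=(\{e_i\},\varnothing,\{e_1,\dots,e_{i-1}\})$ and $r_i=f(s^{(i)})$. By the chain rule,
  \[
    Z=\prod_{v\in V}\abs{Q_v}\cdot\prod_{i=1}^m(1-r_i),
  \]
  and this is positive because $r_i\le x$ by \eqref{eq:root}. Take $L=\lceil4d\ln(m/\eps)\rceil$, and
  obtain $\widehat Z$ by replacing each $r_i$ with $\widehat r_i:=\min\{x,\Est(s^{(i)},L)\}$. By
  Theorem~\ref{thm:marginal} and \eqref{eq:root}, $\abs{\widehat r_i-r_i}\le x(1-x)^L$. Both numbers
  are at most $x$, so
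  \[
    \abs{\ln(1-\widehat r_i)-\ln(1-r_i)}\le\frac{x}{1-x}\,(1-x)^L\le\e^{-xL}\le\frac\eps m .
  \]
  Summing over $i$ gives $\e^{-\eps}Z\le\widehat Z\le\e^\eps Z$.

  Each $\widehat r_i$ takes $O(3^L)$ calls. A child has at most one more edge in $M\cup N$ than its
  parent, so $\abs N\le L$ in every call. Line~\ref{line:leaf} can therefore be evaluated with at most
  $2^L$ terms:
  \[
    \Pr{A_s}=\sum_{F\subseteq N}(-1)^{\abs F}\prod_{U}
    \frac{\abs{\bigcap_{v\in U}Q_v}}{\prod_{v\in U}\abs{Q_v}},
  \]
  where $U$ ranges over the vertex sets of the connected components formed by the edges of $M\cup F$.
  We use exact rational arithmetic. The values at line~\ref{line:leaf} have $O(n\log q)$ bits, and each
  level of the recursion multiplies the bit length by at most a constant. The total time is thus
  $2^{O(L)}\poly(n,m,q)$.
\end{proof}

\section{Sampling}\label{sec:sampling}

This section is not needed for Theorem~\ref{thm:main}. Fixing the colour of a vertex may destroy
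\eqref{eq:condition}, so, as in \cite{FHY21}, we first fix only a \emph{bucket} of colours for each
vertex. Assume that
\begin{equation}\label{eq:sampling}
  \left(3/\sqrt q\right)^{k-1}\le p/2 .
\end{equation}
Cut $[q]$ into blocks of size $\lceil\sqrt q\,\rceil$ and merge any remainder into the last block.
These are the buckets, and their sizes lie between $\sqrt q$ and $3\sqrt q$. If every list is a bucket
or $[q]$, then $\Pr{B_e}\le(1/\sqrt q)^{k-1}\le p$, so Theorem~\ref{thm:FPTAS} applies. Given a bucket
for every vertex, say that an edge \emph{survives} if all of its vertices have the same bucket. Only
surviving edges can become monochromatic. As usual, we allow a sampler to draw from an explicitly
given rational distribution.

\begin{algorithm}[htbp]
  \caption{Sampling a colouring with error $\eps$}\label{alg:sample}
  \begin{algorithmic}[1]
    \State $Q_v\gets[q]$ for all $v\in V$; $\ \ell\gets\lceil\log_2(2m/\eps)\rceil$;
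    \For{each $v\in V$}
    \State for each bucket $J$, count the proper list colourings with $Q_v=J$, within $\e^{\pm\eps/(4n)}$;
    \State choose $J$ with probability proportional to its estimate, and set $Q_v\gets J$;
    \EndFor
    \State stop with failure if the surviving edges form a component with at least $k\Delta\ell$
    edges;\label{line:fail}
    \State colour each component (including isolated vertices) by an independent uniform proper
    colouring from its lists, found by enumeration.
  \end{algorithmic}
\end{algorithm}

The components are small by the familiar argument of Beck \cite{Bec91} and Alon \cite{Alo91}.

\begin{lemma}\label{lem:fail}
  Assume \eqref{eq:sampling}. Draw a uniform proper $q$-colouring and give each vertex the bucket
  containing its colour. The probability that the surviving edges form a component with at least
  $k\Delta\ell$ edges is at most $m2^{-\ell}$.
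\end{lemma}

\begin{proof}
  Grow a matching $M$ inside such a component, starting from any of its edges. While $\abs M<\ell$,
  fewer than $k\Delta\ell$ edges meet a member of $M$. By connectivity, the component then has an edge
  at distance exactly two from $M$, and we add it. We end with a matching of $\ell$ surviving edges,
  arranged as a rooted tree in which each edge is at distance two from its parent. There are at most
  $m(4d)^\ell$ such matchings in $H$: choose the root, one of at most $4^\ell$ ordered tree shapes, and
  one of at most $d$ edges for each other node.

  Fix one of them, and take all lists to be $[q]$. Under $\Pr{\cdot}$, its edges survive independently,
  each with probability at most $(3/\sqrt q)^{k-1}\le p/2$. They meet at most
  $k\Delta\ell\le(d-1)\ell$ edges in total. By Lemma~\ref{lem:LLL} and \eqref{eq:constants}, they all
  survive under $\mu_{\cE}$ with probability at most $(x/2)^\ell=(8d)^{-\ell}$. A union bound finishes
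  the proof.
\end{proof}

\begin{theorem}\label{thm:sampling}
  Assume \eqref{eq:sampling}. The output of Algorithm~\ref{alg:sample} is within total variation
  distance $\eps$ of a uniform proper $q$-colouring. For fixed $k$, $\Delta$, and $q$, the running
  time is $\poly(n,1/\eps)$.
\end{theorem}

\begin{proof}
  Consider the ideal algorithm that uses exact counts and skips line~\ref{line:fail}. Its lists are
  distributed as the buckets of a uniform proper colouring. Given the buckets, such a colouring is
  independent and uniform on the components. So the ideal output is exactly uniform.

  Given the same earlier choices, the real algorithm picks each bucket with at least
  $\e^{-\eps/(2n)}$ times the ideal probability. The two can therefore be coupled to pick the same
  lists except with probability $\eps/2$. By Lemma~\ref{lem:fail}, the ideal lists trigger
  line~\ref{line:fail} with probability at most $\eps/2$. Outside these two events the outputs can be
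  taken equal.

  The algorithm invokes Theorem~\ref{thm:FPTAS} at most $nq$ times, and enumerates colourings of
  components with at most $k^2\Delta\ell=O(\log(2m/\eps))$ vertices. Both take polynomial time.
\end{proof}

\section{Settling all parameters}\label{sec:parameters}

If all lists are $[q]$, then $\Pr{B_e}=q^{1-k}$, and \eqref{eq:condition} reads
$q^{k-1}\ge4\e k^2\Delta^2$. If $k\ge28$ and $q>357\Delta^{14/(k-14)}$, then
\[
  q^{k-1}>357^{k-1}\Delta^{14}\ge4\e k^2\Delta^2 .
\]
Hence Theorem~\ref{thm:FPTAS} implies Theorem~\ref{thm:main}.

Condition \eqref{eq:sampling} is equivalent to $q\ge9(8\e k^2\Delta^2)^{2/(k-1)}$. If $k\ge28$ and
$q>931\Delta^{16/(k-16/3)}$, then
\[
  \left(\sqrt q/3\right)^{k-1}>10^{k-1}\Delta^8\ge8\e k^2\Delta^2 .
\]
Hence Theorem~\ref{thm:sampling} implies Theorem~\ref{thm:main2}.

\section{Concluding remarks}\label{sec:conclusion}

Apart from the formula for $\Pr{A_s}$, Sections~\ref{sec:prelim}--\ref{sec:count} use nothing specific
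to colourings. Consider arbitrary constraints on at most $k$ variables, with domains of size at most
$q$. Suppose that each is violated with probability at most $p$ and shares variables with at most
$D\ge1$ others. We may take $d=D^2+1$ and compute $\Pr{A_s}$ by enumerating at most $q^{k(L+1)}$
assignments. For fixed $k$, $D$, and $q$, the same proof then gives an FPTAS whenever
$4\e p(D^2+1)\le1$. This covers the condition $4\e p(D+1)^2\le1$ of \cite{LWYZZ26}.

The exponent of the resulting running time is $O(kD^2\log q)$, whereas \cite{LWYZZ26} achieves
$O(kD\log q)$. The loss arises because one step of our recursion contracts the error only by a factor
$1-\Theta(1/d)$. We have not tried to reduce it.

\end{document}
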